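\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\BMO}{\operatorname{BMO}}
\newcommand{\BMOp}{\BMO_{\textup{prod}}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\ave}[1]{\langle #1\rangle}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\title{Sharp Bloom type bounds for product BMO commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

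\begin{abstract}
Let $T_1,\dots,T_k$ be Calder\'on--Zygmund operators acting in separate variables, and let $C_b=[\cdots[[b,T_1],T_2]\cdots,T_k]$. We prove that
$$
\|C_b\|_{L^p(\mu)\to L^p(\lambda)}\lesssim (pp')^{2k}\prod_{i=1}^k\big([\mu]_{p,i}[\lambda]_{p,i}\big)^{\max(1,\frac1{p-1})}\|b\|_{\nu}.
$$
Here $[w]_{p,i}$ is the $A_p$ characteristic of $w$ in the $i$th variable, $\nu=\mu^{1/p}\lambda^{-1/p}$, and $\|b\|_\nu$ is the norm of weighted product BMO as the dual of weighted $H^1$. The bound is optimal simultaneously in $p$ and in all $2k$ characteristics. We also prove $L^p(\mu)\to L^q(\lambda)$ bounds, with a characterisation for $p<q$, and a two-weight endpoint estimate at $p=1$.
\end{abstract}

\maketitle

\section{Introduction}
A two-weight inequality compares the size of $Tf$ in $L^p(\lambda)$ with the size of $f$ in $L^p(\mu)$. For a commutator $[b,T]f=bTf-T(bf)$ and weights $\mu,\lambda\in A_p$, the discrepancy between the weights can be absorbed by the symbol. Bloom \cite{Bl} showed that, for the Hilbert transform, boundedness is equivalent to $b\in\BMO(\nu)$, where $\nu=\mu^{1/p}\lambda^{-1/p}$. Holmes--Lacey--Wick \cite{HLW} extended the upper bound to all Calder\'on--Zygmund operators (CZOs), that is, $L^2$ bounded singular integrals with standard H\"older continuous kernels. Using sparse domination, Lerner--Ombrosi--Rivera-R\'ios \cite{LOR} then obtained
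\begin{equation}\label{eq:LOR}
\|[b,T]\|_{L^p(\mu)\to L^p(\lambda)}\lesssim_p([\mu]_{A_p}[\lambda]_{A_p})^{\max(1,\frac1{p-1})}\|b\|_{\BMO(\nu)}.
\end{equation}
The case $\mu=\lambda$, and the optimality of its exponent, are due to Chung--Pereyra--P\'erez \cite{CPP}.

We study the same question in $\R^d=\R^{d_1}\times\cdots\times\R^{d_k}$. Throughout, $T_i$ is a CZO in $\R^{d_i}$ and
$$
C_b=[\cdots[[b,T_1],T_2]\cdots,T_k].
$$
Dalenc--Ou \cite{DO} bounded $C_b$ on $L^p$ by the product BMO norm of $b$. For $k=2$ and bi-parameter $A_p$ weights, Li--Martikainen--Vuorinen \cite{LMV} proved the Bloom type bound
\begin{equation}\label{eq:LMV}
\|C_b\|_{L^p(\mu)\to L^p(\lambda)}\lesssim_{p,[\mu]_{A_p},[\lambda]_{A_p}}\|b\|_{\BMOp(\nu)}.
\end{equation}
This was extended to any $k$ and to multi-parameter $T_i$ by Airta \cite{Ai} and Airta--Li--Martikainen--Vuorinen \cite{ALMV}, and to less regular kernels in \cite{AMV}. These papers leave the dependence on the weights unspecified. The proof of \eqref{eq:LOR} is not available here, since the natural multi-parameter sparse bounds fail \cite{BCOR}.

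Our main result is the multi-parameter counterpart of \eqref{eq:LOR}. Let $[w]_{p,i}$ be the essential supremum of the $A_p(\R^{d_i})$ characteristics of the slices $x_i\mapsto w(x)$, and put
$$
N_p(w)=\prod_{i=1}^k pp'[w]_{p,i}^{\max(1,\frac1{p-1})}.
$$
A sharp constant requires a choice among equivalent norms. We use the norm $\|b\|_\nu$ of $b$ as a functional on weighted dyadic $H^1$, defined in Section \ref{ss:bmo}. It is equivalent to $\|b\|_{\BMOp(\nu)}$, with constants independent of $\nu$ whenever $\nu$ is a tensor product. As in \cite{LMV}, we always assume qualitatively that $b\in L^\infty$. No constant depends on $\|b\|_\infty$.

\begin{thm}\label{thm:main}
Let $p\in(1,\infty)$, $\mu,\lambda\in A_p$ and $\nu=\mu^{1/p}\lambda^{-1/p}$. Then
$$
\|C_b\|_{L^p(\mu)\to L^p(\lambda)}\le C\,N_p(\mu)N_p(\lambda)\|b\|_\nu,
$$
where $C$ depends only on the dimensions and on $T_1,\dots,T_k$.

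Conversely, let each $T_i$ be the Hilbert transform. For all $p\in(1,\infty)$ and $\alpha_i,\beta_i\in(0,1]$ there are tensor product weights $\mu,\lambda$ and a symbol $b$ with $\|b\|_\nu\le1$ such that
$$
[\mu]_{p,i}^{\max(1,\frac1{p-1})}\le\frac2{\alpha_i},\quad
[\lambda]_{p,i}^{\max(1,\frac1{p-1})}\le\frac2{\beta_i},\quad
\|C_b\|_{L^p(\mu)\to L^p(\lambda)}\ge c_k\prod_{i=1}^k\frac{(pp')^2}{\alpha_i\beta_i}.
$$
\end{thm}

This contains \eqref{eq:LMV}. For $k=p=2$ and one weight it reads
$$
\|[T_1,[b,T_2]]\|_{L^2(w)\to L^2(w)}\lesssim[w]_{2,1}^2[w]_{2,2}^2\|b\|_{\BMOp}.
$$

The method also allows two different exponents. Off-diagonal bounds were studied without weights for $k=2$ in \cite{AHLMO}, and with weights for $k=1$ in \cite{HOS,HLS}. Following \cite{Hy3}, we call a kernel $K_T$ on $\R^n$ non-degenerate if for all $y$ and $r>0$ there is an $x$ with $|x-y|\ge r$ and $|K_T(x,y)|\gtrsim r^{-n}$. The norm $\|b\|_{\nu,s}$ is defined in Section \ref{ss:bmo}.

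\begin{thm}\label{thm:off}
Let $p,q\in(1,\infty)$, $\mu\in A_p$, $\lambda\in A_q$, $\nu=\mu^{1/p}\lambda^{-1/q}$ and $1/s=1/p+1/q'$. Then
\begin{equation}\label{eq:off}
\|C_b\|_{L^p(\mu)\to L^q(\lambda)}\lesssim N_p(\mu)N_q(\lambda)\|b\|_{\nu,s}.
\end{equation}
If $p<q$, then, with a constant depending on the exponents and the characteristics,
\begin{equation}\label{eq:rect}
\|C_b\|_{L^p(\mu)\to L^q(\lambda)}\lesssim\sup_R\frac{|R|^{1/2}|\ave{b,h_R}|}{\mu(R)^{1/p}\,\lambda^{1-q'}(R)^{1/q'}},
\end{equation}
where the supremum is over all rectangles $R$ and their Haar functions $h_R$. If all the kernels are non-degenerate, the converse of \eqref{eq:rect} also holds.
\end{thm}

On the diagonal, the converse of \eqref{eq:LMV} fails even without weights, according to the announcement \cite{LPR}.

Finally, we extend \eqref{eq:LMV} to $p=1$. For one parameter and one weight the endpoint estimate is due to P\'erez \cite{Pe}. Wen--Wu \cite{WW} showed that the two-weight version with $\int\Phi(|f|/t)\mu$ on the right is false. We place the Bloom weight inside the Young function.

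\begin{thm}\label{thm:end}
Let $\mu,\lambda\in A_1$, $\nu=\mu/\lambda$ and $\Phi(t)=t\log^{2k-1}(e+t)$. For $f\in L^2$ and $t>0$ we have
$$
\lambda(\{|C_bf|>t\})\lesssim_{[\mu]_{A_1},[\lambda]_{A_1}}\int\Phi\Big(\frac{\|b\|_{\BMOp(\nu)}|f|\nu}{t}\Big)\lambda.
$$
The growth of $\Phi$ at infinity cannot be reduced.
\end{thm}

We do not settle two questions. The first is the optimal dependence on the rectangular characteristics, for which Theorem \ref{thm:main} gives the bound $([\mu]_{A_p}[\lambda]_{A_p})^{k\max(1,1/(p-1))}$. These characteristics behave differently from the one-parameter ones already for the strong maximal function \cite{Le2,OR}. The second is whether $\|b\|_\nu$ can be replaced by $\|b\|_{\BMOp(\nu)}$ at no cost when $\nu$ is not a tensor product.

The proof expands only the symbol. In Section \ref{sec:exp} we see that, in each variable, the commutator with a Haar function pairs a square function of one argument with a maximal operator of the other. We then have to iterate sharp one-parameter bounds. The obstacle is that maximal truncations do not extend to $\ell^\infty$-valued functions. In Section \ref{sec:upper} we overcome it with a Cotlar type identity adapted to the weight. Section \ref{sec:end} treats the endpoint, and Section \ref{sec:lower} contains all the lower bounds.

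\section{Definitions and preliminaries}
\subsection{Basic notation}
Unless we say otherwise, the constant in $\lesssim$ depends only on the dimensions and the operators $T_i$. We write $\ave{f,g}=\int fg$, and $T^t$ is the corresponding transpose. Averages are $\ave f_Q^w=w(Q)^{-1}\int_Qfw$, with $w$ omitted when $w=1$. An operator in $\R^{d_i}$ acts on functions in $\R^d$ with the other variables frozen. In particular, $M_i$ is the Hardy--Littlewood operator $M$ acting in $x_i$. A rectangle is a product of cubes $I_i\subset\R^{d_i}$. For $v\subset\{1,\dots,k\}$ we put $x_v=(x_i)_{i\in v}$ and $I_v=\prod_{i\in v}I_i$. The letters $X,Y$ denote finite dimensional normed spaces, with norm $|\cdot|$.

\subsection{Dyadic notation}
For a cube $I$ of a dyadic grid, $\ell(I)$ is its side length, $I^{(l)}$ its $l$th ancestor and $\Delta_I$ the martingale difference. We put $\Delta_{K,j}=\sum_{I^{(j)}=K}\Delta_I$. The dyadic maximal operator $M^wf=\sup_I1_I\ave{|f|}_I^w$ has norm at most $2$ on $L^2(w)$. A family of cubes $S$ is sparse if there are pairwise disjoint sets $E_S\subset S$ with $|E_S|\ge|S|/2$.

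By $h_I$ we denote an $L^2$ normalised cancellative Haar function, and $h_R=h_{I_1}\otimes\cdots\otimes h_{I_k}$. The finitely many signatures are suppressed. For a product $\calD$ of dyadic grids,
$$
S_\calD h=\Big(\sum_{R\in\calD}|\ave{h,h_R}|^2\frac{1_R}{|R|}\Big)^{1/2}.
$$

\subsection{Weights}
In $\R^d$ the class $A_p$, $1\le p<\infty$, is defined with rectangles. We have $\max_i[w]_{p,i}\le[w]_{A_p}\le\prod_i[w]_{p,i}$. For $p>1$ we also have $N_{p'}(w^{1-p'})=N_p(w)$, and Buckley's theorem in the form of \cite{Le1} gives
\begin{equation}\label{eq:buck}
\|M_i\|_{L^p(w)\to L^p(w)}\lesssim p'[w]_{p,i}^{1/(p-1)}.
\end{equation}
The next lemma is Duoandikoetxea's extrapolation argument \cite{Du}, with the variables tracked separately.

\begin{lem}\label{lem:ext}
Let $1<p\le2$, $w\in A_p$, $m_i=\|M_i\|_{L^p(w)\to L^p(w)}$ and $\|F\|_{L^p(w)}=1$. There is a weight $W\in A_2$ such that $[W]_{2,i}\lesssim[w]_{p,i}m_i^{2-p}$, $\|F\|_{L^2(W)}\le1$ and, for all $G$,
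$$
\|G\|_{L^p(w)}\le2\|G\|_{L^2(W)},\qquad\|G\|_{L^2(W^{-1})}\le2\|G\|_{L^{p'}(w^{1-p'})}.
$$
\end{lem}
\begin{proof}
Let $\mathcal L=k^{-1}\sum_im_i^{-1}M_i$ and $\Theta=\sum_{j\ge0}2^{-j}\mathcal L^j|F|$. Then $\Theta>0$, $\Theta\ge|F|$, $\|\Theta\|_{L^p(w)}\le2$ and $M_i\Theta\le2km_i\Theta$. Put $W=w\Theta^{p-2}$, so that $\int|F|^2W\le1$. On a cube $Q$ of a slice in the variable $x_i$,
$$
\ave W_Q\le(2km_i)^{2-p}\ave w_Q\ave\Theta_Q^{p-2},\qquad\ave{W^{-1}}_Q\le\ave{w^{1-p'}}_Q^{p-1}\ave\Theta_Q^{2-p}.
$$
This bounds $[W]_{2,i}$. H\"older's inequality gives $\|G\|_{L^p(w)}\le\|G\|_{L^2(W)}\|\Theta\|_{L^p(w)}^{1-p/2}$, and the last claim follows by duality.
\end{proof}

\subsection{BMO spaces}\label{ss:bmo}
The norm used in \cite{LMV} is
$$
\|b\|_{\BMOp(\nu)}=\sup_{\calD,\Omega}\Big(\frac1{\nu(\Omega)}\sum_{R\in\calD,\,R\subset\Omega}\frac{|\ave{b,h_R}|^2}{\ave\nu_R}\Big)^{1/2},
$$
where $\Omega$ runs over the unions of rectangles of $\calD$ that have finite measure. For $s>0$ we define
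$$
\|b\|_{\nu,s}=\sup_\calD\,\sup\big\{|\ave{b,h}|\colon h\text{ a finite Haar sum in }\calD,\ \|\nu S_\calD h\|_{L^s}\le1\big\},
$$
and $\|b\|_\nu=\|b\|_{\nu,1}$. The following is the weighted $H^1$--BMO duality of \cite{HPW}. We recall the proof because of the last sentence.

\begin{lem}\label{lem:dual}
For $\nu\in A_2$ we have $\|b\|_{\BMOp(\nu)}\le\|b\|_\nu\lesssim_{[\nu]_{A_2}}\|b\|_{\BMOp(\nu)}$. If $\nu=\nu_1\otimes\cdots\otimes\nu_k$, the implicit constant is independent of $\nu$.
\end{lem}
\begin{proof}
For the first inequality, test with finite sums $h=\sum_{R\subset\Omega}\overline{\ave{b,h_R}}\ave\nu_R^{-1}h_R$ and use the Cauchy--Schwarz inequality on $\Omega$.

For the second, let $\rho=\nu$ in the tensor case and $\rho=1$ otherwise. Given a finite Haar sum $h$, let $\Omega_j=\{S_\calD h>2^j\}$. Let $\calR_j$ consist of the rectangles of $h$ with $\rho(R\cap\Omega_j)>\rho(R)/2\ge\rho(R\cap\Omega_{j+1})$, and let $\Omega_j'$ be their union. The dyadic strong maximal operator with respect to $\rho$ is bounded on $L^2(\nu)$, so $\nu(\Omega_j')\lesssim\nu(\Omega_j)$. Also $\nu(R)\lesssim\nu(R\setminus\Omega_{j+1})$ for $R\in\calR_j$. In the tensor case both constants depend only on $k$, since that maximal operator is dominated by $M^{\nu_1}\cdots M^{\nu_k}$. Thus $\sum_{R\in\calR_j}|\ave{h,h_R}|^2\ave\nu_R\lesssim4^j\nu(\Omega_j)$, and
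$$
|\ave{b,h}|\lesssim\|b\|_{\BMOp(\nu)}\sum_j2^j\nu(\Omega_j)\lesssim\|b\|_{\BMOp(\nu)}\|S_\calD h\|_{L^1(\nu)}.\qedhere
$$
\end{proof}

\section{Haar expansions of commutators}\label{sec:exp}
\subsection*{Model operators}
Fix a dyadic grid in $\R^n$ and an integer $\kappa\ge0$. A \emph{model operator} of complexity at most $\kappa$ is a finite sum $U=\sum_KU_K$, where all $U_Kf$ have one and the same of the forms
$$
\sum_{I^{(j)}=J^{(j')}=K}a_{IJ}\ave{f,h_I}h_J,\qquad a_K\ave f_Kh_K,\qquad a_K\ave{f,h_K}\frac{1_K}{|K|},
$$
with fixed signatures. In the first case (a shift), $j,j'\le\kappa$ are fixed and $|a_{IJ}|\le|I|^{1/2}|J|^{1/2}/|K|$. In the other two (a paraproduct and its transpose), $\sum_{K\subset Q}|a_K|^2\le|Q|$ for all dyadic $Q$. The class is closed under transposes and subsums, and $\|U\|_{L^2\to L^2}\le2$.

Hyt\"onen's representation theorem \cite{Hy1,Hy2} writes a CZO as an average, over dyadic grids, of a series of shifts and paraproducts whose coefficients decay exponentially in the complexity. We use it in the following form. \emph{For every CZO $T$ there are $C,\delta>0$ such that $T$ lies in the closed convex hull of the operators $C2^{-\delta\kappa}U$, where $\kappa\ge0$ and $U$ is a model operator of complexity at most $\kappa$ in some grid.} Closures of sets of operators always refer to the weak operator topology of $L^2$.

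Let $P_Kf=\sum_{I^{(\kappa+1)}=K}\ave f_I1_I$. Then $U_K=P_KU_KP_K$, and the kernel of $U_K$ is bounded by $1_{K\times K}/|K|$. Moreover,
\begin{equation}\label{eq:fact}
U_Kf(x)=\int u_K(x,y)D_Kf(y)\ud y,\qquad|u_K|\le1_{K\times K}/|K|,
\end{equation}
where $u_K$ is constant in $x$ on the cubes defining $P_K$, and
\begin{equation}\label{eq:D}
D_K=\Delta_{K,j}\ \ (j\le\kappa\text{ fixed})\qquad\text{or}\qquad D_Kf=|K|^{-1/2}a_K\ave f_K1_K.
\end{equation}
The second choice is used for a paraproduct, and $j=0$ for its transpose. Finally, the function $\sum_{K\supsetneq I^{(\kappa)}}U_Kf$ is constant on $I$. We denote its value by $\tau_If$.

\subsection*{The commutator with a Haar function}
A family of operators $\sA=(\sA_I)_I$ is of \emph{square type} if
$$
\sA_If=|K|^{-1}D_Kf,\qquad K=I^{(l)},
$$
for a fixed $0\le l\le\kappa$ and $D_K$ as in \eqref{eq:D}. It is of \emph{maximal type} if
$$
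\sA_If=|I|^{-1}P_If\qquad\text{or}\qquad\sA_If=|I|^{-1}1_I\,\tau_If,
$$
where $\tau_I$ comes from a fixed model operator.

\begin{lem}\label{lem:one}
For every model operator $U$ there are $2\kappa+4$ pairs of families $(\sA,\sB)$, each with one member of either type, such that for all $I$
$$
|I|^{-1/2}\ave{[h_I,U]f,g}=\sum_{(\sA,\sB)}\iint c_I(x,y)\,\sA_If(y)\,\sB_Ig(x)\ud y\ud x.
$$
The kernels $c_I$ depend on the pair and satisfy $|c_I|\le1$.
\end{lem}
\begin{proof}
Multiplication by $h_I$ commutes with $U_K$ unless $K\supset I$. Hence
$$
\ave{[h_I,U]f,g}=\sum_{K\supset I}\ave{h_IU_Kf,g}-\sum_{K\supset I}\ave{f,h_IU_K^tg},
$$
and by symmetry it is enough to treat the first sum. After division by $|I|^{1/2}$, the cubes $K\supsetneq I^{(\kappa)}$ contribute
$$
|I|^{-1/2}\tau_If\,\ave{g,h_I}=\iint|I|^{1/2}h_I(x)\,\frac{1_I(y)\tau_If}{|I|}\,\frac{\Delta_Ig(x)}{|I|}\ud y\ud x.
$$
For $K=I^{(l)}$, $0\le l\le\kappa$, the function $h_IU_Kf$ is in the range of $P_I$. By \eqref{eq:fact}, this cube contributes
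$$
\iint|I|^{1/2}h_I(x)|K|u_K(x,y)\,\frac{D_Kf(y)}{|K|}\,\frac{P_Ig(x)}{|I|}\ud y\ud x.\qedhere
$$
\end{proof}

\subsection*{Several parameters}
Suppose that in each $\R^{d_i}$ we have a finite collection $\calI_i$ of dyadic cubes and a family $\sA^i$ of one of the two types, all with the same $\kappa$. Let $u$ be the set of those $i$ for which $\sA^i$ is of square type. For $R\in\calR=\prod_i\calI_i$ put $\sA_R=\bigotimes_i\sA^i_{I_i}$, and define
$$
\calA f(x)=\Big(\sum_{I_u}\max_{I_{u^c}}1_R(x)\|\sA_Rf\|_{L^1}^2\Big)^{1/2},\qquad R=I_u\times I_{u^c}\in\calR.
$$
Families $\sB^i$ give $\sB_R$ and $\calB$ in the same way.

\begin{prop}\label{prop:dom}
There is a $\delta>0$ such that $C_b$ lies in the closed convex hull of bounded operators $Z$ on $L^2$ with the following property. For some $\kappa$, $\calR$, $\sA^i$ and $\sB^i$ as above,
\begin{equation}\label{eq:dom1}
|\ave{Zf,g}|\lesssim2^{-\delta\kappa}\sum_{R\in\calR}|R|^{1/2}|\ave{b,h_R}|\,\|\sA_Rf\|_{L^1}\|\sB_Rg\|_{L^1},
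\end{equation}
and, for every weight $\nu$ and $s>0$,
\begin{equation}\label{eq:dom2}
|\ave{Zf,g}|\lesssim2^{-\delta\kappa}\|b\|_{\nu,s}\|\nu\,\calA f\,\calB g\|_{L^s}.
\end{equation}
\end{prop}
\begin{proof}
The commutator is linear and, on bounded sets, weakly continuous in each $T_i$ separately. By the representation theorem it suffices to consider $2^{-\delta\kappa}C_b$ with each $T_i$ replaced by a model operator $U_i$ of complexity at most $\kappa$.

Let $\calI_i$ consist of the cubes with $2^{-N}<\ell(I)\le2^N$ whose ancestor of side length $2^N$ meets $B(0,N)$. Let $b_N$ be the corresponding Haar projection of $b$, so that $\|b_N\|_\infty\le2^k\|b\|_\infty$. If $f=\bigotimes f_i$ and $g=\bigotimes g_i$ with dyadic step functions $f_i,g_i$, then
\begin{equation}\label{eq:Pi}
\ave{C_bf,g}=\Big\langle b,\bigotimes_i(g_iU_if_i-f_iU_i^tg_i)\Big\rangle.
\end{equation}
Each factor is a finite Haar sum, since $g_iU_Kf_i-f_iU_K^tg_i$ is a dyadic step function on $K$ with integral zero. Hence $\ave{C_{b_N}f,g}=\ave{C_bf,g}$ for large $N$, and $C_{b_N}\to C_b$ weakly.

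Now $C_{b_N}=\sum_{R\in\calR}\ave{b,h_R}\bigotimes_i[h_{I_i},U_i]$. Fix the signatures and apply Lemma \ref{lem:one} in every variable. We obtain $O((1+\kappa)^k)$ terms, and after decreasing $\delta$ their sum is an average of operators satisfying \eqref{eq:dom1}. For each $i$, exactly one of $\sA^i$ and $\sB^i$ is of square type. Therefore
$$
\sum_{R\in\calR}1_R\|\sA_Rf\|_{L^1}^2\|\sB_Rg\|_{L^1}^2\le(\calA f)^2(\calB g)^2.
$$
The sum in \eqref{eq:dom1} equals $\ave{b,h}$ for a Haar sum $h$ such that $(S_\calD h)^2$ is the left side of the last display. This gives \eqref{eq:dom2}.
\end{proof}

\section{The sharp Bloom type upper bound}\label{sec:upper}
\subsection*{One-parameter estimates}
Let $V=\sum_{K\in\calK}V_K$ be a finite sum of linear maps from $X$-valued to $Y$-valued functions on $\R^n$, indexed by dyadic cubes. We call $V$ \emph{basic} if $V_K=P_KV_KP_K$, $|V_Kf|\lesssim\ave{|f|}_K$, and every subsum has norm $\lesssim1+\kappa$ from $L^2(X)$ to $L^2(Y)$. The following lemma is standard. The stopping argument is that of \cite{CDO}, and the passage to weights that of \cite{CMP3}.

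\begin{lem}\label{lem:sparse}
If $V$ is basic and $f,g$ are locally integrable, there is a sparse family of dyadic cubes $S$, each contained in a cube of $\calK$, such that
\begin{equation}\label{eq:sparse}
\int|Vf||g|\lesssim(1+\kappa)\sum_S\ave{|f|}_S\ave{|g|}_S|S|.
\end{equation}
Moreover, $\|Vf\|_{L^2(w)}\lesssim(1+\kappa)[w]_{A_2}\|f\|_{L^2(w)}$.
\end{lem}
\begin{proof}
Choose a $Y^*$-valued $G$ with $|G|=|g|$ and $\ave{Vf,G}=\int|Vf||g|$. Select the maximal cubes of $\calK$. Once $S$ is selected, select the maximal dyadic $Q\subset S$ with $\ave{|f|}_Q>4\ave{|f|}_S$ or $\ave{|g|}_Q>4\ave{|g|}_S$. They cover at most half of $S$, so the selected family is sparse. Let $V^S$ be the sum of those $V_K$ for which $S$ is the smallest selected cube containing $K$.

On $S$ write $f=f_0+\sum_Qf_Q$, where $f_Q=(f-\ave f_Q)1_Q$ and $|f_0|\lesssim\ave{|f|}_S$. Decompose $G$ likewise. Then
$$
\ave{V^Sf,G}=\ave{V^Sf_0,G_0}+\sum_Q\ave{V^Sf_Q,G_0}+\sum_Q\ave{V^Sf,G_Q}.
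$$
The first term is controlled by the $L^2$ bound. For the cubes $K$ of $V^S$ we have $P_Kf_Q=0$ and $P_KG_Q=0$ unless $K=Q^{(l)}$ with $1\le l\le\kappa$. Also $\ave{|f|}_K\le4\ave{|f|}_S$. So the two sums are dominated by
$$
\kappa\sum_Q\big(\|f_Q\|_{L^1}\ave{|g|}_S+\|G_Q\|_{L^1}\ave{|f|}_S\big)\lesssim\kappa\ave{|f|}_S\ave{|g|}_S|S|.
$$
This proves \eqref{eq:sparse}. With $\sigma=w^{-1}$, the sum in \eqref{eq:sparse} is at most
\begin{equation}\label{eq:CMP}
2[w]_{A_2}\sum_S\ave{|f|w}_S^\sigma\ave{|g|\sigma}_S^w|E_S|\le2[w]_{A_2}\int_{\bigcup S}M^\sigma(fw)M^w(g\sigma),
\end{equation}
and the weighted bound follows from the Cauchy--Schwarz inequality.
\end{proof}

Model operators are basic. Moreover, if $\sA$ is of maximal type and $\calI$ is finite, then there is a basic $V$ with
\begin{equation}\label{eq:maxbasic}
\max_{I\in\calI}1_I\|\sA_If\|_{L^1}\le|Vf|.
\end{equation}
For $\sA_I=|I|^{-1}P_I$, take $Vf(x)=(1_I(x)\sA_If)_{I\in\calI}$ with the $\ell^\infty(L^1)$ norm. All subsums are dominated by the dyadic maximal function. For $\tau_I$, take $V_Kf=(1_{\{\ell(K)>2^\kappa\ell(I)\}}U_Kf)_{I\in\calI}$ with the $\ell^\infty$ norm. If $U$ is a shift or a paraproduct, the components of $Vf$ are conditional expectations of $Uf$, and Doob's inequality gives the $L^2$ bound. If $U$ is a transposed paraproduct, then $\sum_K|U_Kf|=U'f$ for another transposed paraproduct $U'$. The same reasoning applies to subsums.

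Square functions have to be iterated, so we need them for vector-valued functions. Put $r=1+1/(1+\kappa)$ and consider the following form of uniform convexity (see \cite{BCL}):
\begin{equation}\label{eq:conv}
\big(|\xi|^2+(r-1)|\zeta|^2\big)^{1/2}\le\Big(\frac{|\xi+\zeta|^r+|\xi-\zeta|^r}2\Big)^{1/r},\qquad\xi,\zeta\in X.
\end{equation}
For $X=\R$ this is Bonami's two-point inequality \cite{Bo}. It is preserved under $\ell^q$ sums for $r\le q\le2$: take the $\ell^q$ norm and use Minkowski's inequality on both sides. In particular, it holds for $\C$.

\begin{lem}\label{lem:square}
Suppose that $X$ satisfies \eqref{eq:conv}, $\calK$ is finite and $D_K$ is as in \eqref{eq:D}. Let $Y$ be the space of tuples $(F_K)_{K\in\calK}$ of $X$-valued functions with $F_K=P_KF_K$, normed by $(\sum_K\ave{|F_K|^r}_K^{2/r})^{1/2}$. Then $Y$ satisfies \eqref{eq:conv}, and $Vf(x)=(1_K(x)D_Kf)_{K\in\calK}$ is basic.
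\end{lem}
\begin{proof}
The first claim was just explained. The function $D_Kf$ is constant on each of $2^{n(\kappa+1)}$ equal subcubes of $K$, and $r'=\kappa+2$. Hence $\ave{|D_Kf|^r}_K^{1/r}\le2^n\ave{|D_Kf|}_K\lesssim\ave{|f|}_K$.

Since $r\le2$, it remains to show that $\sum_K\|D_Kf\|_{L^2}^2\lesssim(1+\kappa)\|f\|_{L^2}^2$. For the second form in \eqref{eq:D} this is the Carleson embedding theorem. For the first, refine the dyadic filtration by halving one coordinate at a time, and let $(f_m)$ be the martingale of $f$. By \eqref{eq:conv} and $r\le2$,
$$
(r-1)\|f_{m+1}-f_m\|_{L^2}^2\le\|f_{m+1}\|_{L^2}^2-\|f_m\|_{L^2}^2.
$$
Each $\Delta_If$ is the restriction to $I$ of a sum of $n$ consecutive differences. Summation gives $\sum_I\|\Delta_If\|_{L^2}^2\le n(1+\kappa)\|f\|_{L^2}^2$.
\end{proof}

We now come to the Cotlar type identity. For $w\in A_2(\R^n)$ and $\sigma=w^{-1}$ let
$$
\calM^wf=M^w\big(\sigma M^\sigma(fw)\big).
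$$
This operator appears in Lerner's proof \cite{Le1} of Buckley's theorem. Its norm on $L^2(w)$ is at most $4$. If $x$ belongs to a dyadic cube $K$, then
\begin{equation}\label{eq:lerner}
\ave{|f|}_K\le[w]_{A_2}\frac{|K|}{w(K)}\ave{|f|w}_K^\sigma\le\frac{[w]_{A_2}}{w(K)}\int_KM^\sigma(fw)\le[w]_{A_2}\calM^wf(x).
\end{equation}

\begin{lem}\label{lem:cotlar}
Let $U$ be a model operator and $w\in A_2(\R^n)$. For every dyadic $I$ there is a function $\psi_I$ such that, for all $f$ and $x\in I$,
$$
\tau_If=\ave{Uf}_I^w-\ave{f,\psi_I},\qquad\int|f||\psi_I|\lesssim(1+\kappa)[w]_{A_2}\calM^wf(x).
$$
\end{lem}
\begin{proof}
On $I$ we have $\tau_If=Uf-\sum_{K\subset I^{(\kappa)}}U_Kf$. Averaging this with respect to $w$ gives the identity with
$$
\psi_I=\frac1{w(I)}\sum_{K\subset I}U_K^t(w1_I)+\frac1{w(I)}\sum_{l=1}^\kappa U_{I^{(l)}}^t(w1_I).
$$
The second part is bounded by $\sum_l1_{I^{(l)}}/|I^{(l)}|$, so \eqref{eq:lerner} applies to it. For the first part use \eqref{eq:sparse} and \eqref{eq:CMP}, in which all sparse cubes lie in $I$. Since $M^w(w1_I\sigma)\le1$, we get
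$$
\frac1{w(I)}\int|f|\Big|\sum_{K\subset I}U_K^t(w1_I)\Big|\lesssim(1+\kappa)\frac{[w]_{A_2}}{w(I)}\int_IM^\sigma(fw),
$$
and the last step of \eqref{eq:lerner} finishes the proof.
\end{proof}

The point is that, apart from one application of $U$, only positive operators remain, and these may be applied to the norm of a vector-valued function. An unweighted average of $Uf$ would cost an additional factor $[w]_{A_2}$.

\subsection*{Multi-parameter estimates}
Below, the exponent in $(1+\kappa)^C$ depends only on $k$.

\begin{prop}\label{prop:A}
Let $\calA$ be as in Section \ref{sec:exp}. There are basic operators $V_i$ acting on scalar functions in $\R^{d_i}$ such that, for all $w\in A_2$ and all $f$,
\begin{equation}\label{eq:A1}
\|\calA f\|_{L^2(w)}\lesssim(1+\kappa)^C\sum_i\Big(\prod_{j\ne i}[w]_{2,j}\Big)\|V_if\|_{L^2(w)}.
\end{equation}
In particular,
\begin{equation}\label{eq:A2}
\|\calA f\|_{L^2(w)}\lesssim(1+\kappa)^C\Big(\prod_j[w]_{2,j}\Big)\|f\|_{L^2(w)}.
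\end{equation}
\end{prop}
\begin{proof}
For non-empty $v\supset u$ put $\sA_{I_v}=\bigotimes_{i\in v}\sA^i_{I_i}$ and
$$
G_{I_u}f(x)=\max_{I_{v\setminus u}}1_{I_v}(x_v)\int|\sA_{I_v}f(y_v,x_{v^c})|\ud y_v,\qquad
\calA_vf=\Big(\sum_{I_u}(G_{I_u}f)^2\Big)^{1/2}.
$$
We prove \eqref{eq:A1} for $\calA_v$, with $i$ and $j$ restricted to $v$, by induction on $v$. At each stage the analogue of \eqref{eq:A2} follows by applying Lemma \ref{lem:sparse} on slices.

If $u=\emptyset$, we start from $v=\{1\}$ and use \eqref{eq:maxbasic}. Otherwise we start from $v=u$. Apply the operators of Lemma \ref{lem:square} successively in the variables of $u$, with $\calK=\{I^{(l)}\colon I\in\calI_i\}$, taking as $X$ the space $Y$ of the previous step. The norm of the resulting vector at $x$ is a mixed norm of
$$
1_{K_u}(x_u)\Big(\bigotimes_{i\in u}D_{K_i}\Big)f(y_u,x_{u^c}),
$$
alternately a normalised $L^r$ norm in $y_i\in K_i$ and an $\ell^2$ norm in $K_i$. Since $r\le2$, moving all the $\ell^2$ norms outside can only decrease it, as does replacing $L^r$ by $L^1$. For each $i$, a cube $K_i$ has at most one $l$th generation subcube containing $x_i$. So this norm dominates $\calA_uf(x)$. We keep the first operator as $V_i$, estimate the others by Lemma \ref{lem:sparse}, and set $V_j=0$ for $j\ne i$.

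Suppose that the claim holds for $v$, and let $i\notin v$. Then $\sA^i$ is of maximal type. Assume first that it is given by $\tau_I$ for a model operator $U$. Fix $x$ and cubes with $x_v\in I_v$ and $x_i\in I_i$. Let $\psi_{I_i}$ be given by Lemma \ref{lem:cotlar} for the slice of $w$ through $x$ in the $i$th variable. Apply the identity of that lemma to $\sA_{I_v}f$ for each fixed $y_v$, and integrate over $y_v$. As $U$ commutes with $\sA_{I_v}$, we obtain
\begin{align*}
\int|\tau_{I_i}\sA_{I_v}f|\ud y_v&\le\ave{G_{I_u}Uf}_{I_i}^w+\ave{G_{I_u}f,|\psi_{I_i}|}\\
&\lesssim M^w(G_{I_u}Uf)(x)+(1+\kappa)[w]_{2,i}\calM^w(G_{I_u}f)(x).
\end{align*}
Here the averages, pairings and maximal operators are taken on that slice. The right side depends on neither $I_i$ nor $I_{v\setminus u}$. Take the maximum over these cubes, square, sum over $I_u$ and integrate against $w$. The result is
$$
\|\calA_{v\cup\{i\}}f\|_{L^2(w)}\lesssim\|\calA_vUf\|_{L^2(w)}+(1+\kappa)[w]_{2,i}\|\calA_vf\|_{L^2(w)}.
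$$
Apply \eqref{eq:A2} for $v$ to the first term and \eqref{eq:A1} for $v$ to the second. This proves the claim with $V_i=U$. If $\sA^i_I=|I|^{-1}P_I$, then \eqref{eq:lerner} gives the same estimate without the first term, and we take $V_i=0$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and \ref{thm:off}]
We claim that for $1<p<\infty$
\begin{equation}\label{eq:Ap}
\|\calA f\|_{L^p(w)}\lesssim(1+\kappa)^CN_p(w)\|f\|_{L^p(w)}.
\end{equation}
If $p\le2$, apply Lemma \ref{lem:ext} to the normalised $f$. By \eqref{eq:buck}, $[W]_{2,i}\lesssim p'[w]_{p,i}^{1/(p-1)}$, and \eqref{eq:Ap} follows from \eqref{eq:A2} for $W$. If $p>2$, apply the lemma with $(p',w^{1-p'})$ to a function $F$ of norm one in $L^{p'}(w^{1-p'})$. Then $[W^{-1}]_{2,i}\lesssim p[w]_{p,i}$ and
$$
\int\calA f\,|F|\le\|\calA f\|_{L^2(W^{-1})}\lesssim(1+\kappa)^CN_p(w)\|f\|_{L^2(W^{-1})}.
$$
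Since $\|f\|_{L^2(W^{-1})}\le2\|f\|_{L^p(w)}$, the claim follows.

Put $\lambda'=\lambda^{1-q'}$ and let $f,g$ be bounded and compactly supported. By \eqref{eq:dom2}, H\"older's inequality and \eqref{eq:Ap},
\begin{align*}
|\ave{Zf,g}|&\lesssim2^{-\delta\kappa}\|b\|_{\nu,s}\|\calA f\|_{L^p(\mu)}\|\calB g\|_{L^{q'}(\lambda')}\\
&\lesssim N_p(\mu)N_q(\lambda)\|b\|_{\nu,s}\|f\|_{L^p(\mu)}\|g\|_{L^{q'}(\lambda')}.
\end{align*}
This passes to the closed convex hull and proves \eqref{eq:off}. The case $p=q$ is the upper bound in Theorem \ref{thm:main}.

For \eqref{eq:rect}, let constants depend on the exponents and characteristics. We use the packing estimate of Tanaka--Yabuta \cite{TY}: for $w\in A_p$, $\theta>1$ and measurable $\Omega$,
\begin{equation}\label{eq:TY}
\sum_{R\in\calR,\,R\subset\Omega}w(R)^\theta\lesssim w(\Omega)^\theta.
\end{equation}
To see this, write $R=I\times R'$, and for fixed $R'$ let $E_{R'}$ be the union of the cubes $I$ that occur. Passing from $I$ to a child multiplies $w(I\times R')$ by at most a constant less than one. So the sum over $I$ is $\lesssim w(E_{R'}\times R')^\theta$, which settles $k=1$. For $k>1$, apply Minkowski's inequality to the $x_1$ integral and the induction hypothesis to the sections of $\Omega$.

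Since $\|\sA_Rf\|_{L^1}\le\calA f$ on $R$, \eqref{eq:TY} gives for $t>p$
$$
\sum_R\big(\mu(R)^{1/p}\|\sA_Rf\|_{L^1}\big)^t\lesssim\sum_{j\in\mathbb Z}2^{jt}\mu(\{\calA f>2^j\})^{t/p}\lesssim\|\calA f\|_{L^p(\mu)}^t.
$$
Choose $p<t<q$. Then $t'>q'$, and the same estimate holds for $(\sB,g,\lambda',q',t')$. Now \eqref{eq:rect} follows from \eqref{eq:dom1}, H\"older's inequality in $\ell^t\times\ell^{t'}$ and \eqref{eq:Ap}.
\end{proof}

\section{The two-weight endpoint estimate}\label{sec:end}
In this section $\mu,\lambda\in A_1$ and $\nu=\mu/\lambda\in A_2$. Constants may depend on $[\mu]_{A_1}$ and $[\lambda]_{A_1}$, but not on $p$. The first lemma rests on a mixed weak type inequality of the kind studied in \cite{CMP2}.

\begin{lem}\label{lem:M}
There is an $\varepsilon\in(0,1)$ such that, for $1<p\le1+\varepsilon$ and $w\in\{\nu^p\lambda,\lambda\}$, we have $[w]_{p,i}\lesssim1$ and $\|M_i\|_{L^p(w)\to L^p(w)}\lesssim p'$.
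\end{lem}
\begin{proof}
The weight $\lambda$ is the case $\mu=\lambda$, so let $w=\nu^p\lambda$. We may work on one slice and with a dyadic $M$. By the reverse H\"older inequality, $[\mu^q]_{A_1}\lesssim1$ for some $q=1+2\varepsilon\le2$. Thus $[\mu^p\lambda^{1-p}]_{A_p}\le[\mu^p]_{A_1}[\lambda]_{A_1}^{p-1}\lesssim1$ for $1<p\le q$. In particular, $F\mapsto\nu M(F/\nu)$ is bounded on $L^q(\lambda)$. By Marcinkiewicz interpolation it suffices to prove that $\lambda(\{\nu Mf>1\})\lesssim\int f\mu$ for $f\ge0$.

Let $\Omega$ be the union of the maximal dyadic cubes $Q$ with $\ave{f\nu}_Q^\lambda>1$, so that $\lambda(\Omega)\le\int f\mu$. Put $g=f$ outside $\Omega$ and $g=\ave{f\nu}_Q^\lambda\nu^{-1}$ on each $Q$. Then $g\nu\lesssim1$ and $\int g\mu=\int f\mu$. The $A_1$ conditions and Jensen's inequality give
$$
\int_Qf\lesssim\ave{f\nu}_Q^\lambda\frac{\lambda(Q)}{\ave\mu_Q}\le\ave{f\nu}_Q^\lambda\lambda(Q)\ave{\mu^{-1}}_Q\lesssim\int_Qg.
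$$
Hence $Mf\lesssim Mg$ outside $\Omega$, and $\lambda(\{\nu Mf>1\}\setminus\Omega)\lesssim\int(g\nu)^q\lambda\lesssim\int f\mu$.
\end{proof}

Weak type bounds cannot simply be averaged over dyadic grids. We handle this with the $A_\infty$ extrapolation idea of \cite{CMP1}. Let $\theta_m>0$ be finitely many numbers with sum one. Let $V_m$ be operators on scalar functions in $\R^n$ such that $(1+\kappa_m)V_m$ is basic, with parameter $\kappa_m$ and in a grid that may depend on $m$. Put $Vg=(V_mg)_m$, with the norm $(\sum_m\theta_m|V_mg|^2)^{1/2}$. The transpose is $V^tF=\sum_m\theta_mV_m^tF_m$, where $|F|^2=\sum_m\theta_m|F_m|^2$.

\begin{lem}\label{lem:weak}
For $\lambda\in A_1(\R^n)$, the operator $V^t$ is bounded on $L^2(\lambda)$ and from $L^1(\lambda)$ to $L^{1,\infty}(\lambda)$, with norms depending only on $n$ and $[\lambda]_{A_1}$.
\end{lem}
\begin{proof}
Let $[W]_{A_9}\lesssim1$. Sparse cubes then satisfy $W(S)\lesssim W(E_S)$, and \eqref{eq:sparse} gives
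$$
|\ave{V_m^tF_m,gW}|\lesssim\sum_S\ave{|F_m|}_S\ave{|g|}_S^WW(E_S)\le\int M(|F_m|)\,M^Wg\;W.
$$
Consequently,
$$
\|V^tF\|_{L^2(W)}\lesssim\|\Psi\|_{L^2(W)},\qquad\Psi=\Big(\sum_m\theta_mM(|F_m|)^2\Big)^{1/2}.
$$
The choice $W=\lambda$ proves the $L^2$ bound.

The weighted weak type Fefferman--Stein inequality \cite{AJ} states that $\|\Psi\|_{L^{1,\infty}(\lambda)}\lesssim\|F\|_{L^1(\lambda)}$. Since $M$ is bounded on $L^{2,\infty}(\lambda)$, the function $\Theta=M(\Psi^{1/2})^2\ge\Psi$ satisfies the same estimate. By the Coifman--Rochberg theorem \cite{CR}, $[1+\Theta^{1/4}]_{A_1}\lesssim1$. So we may take $W=\lambda(1+\Theta^{1/4})^{-8}$. As $\lambda\lesssim W$ on $\{\Theta\le1\}$, we get
$$
\lambda(\{|V^tF|>1\})\lesssim\lambda(\{\Theta>1\})+\int\Psi^2W\lesssim\int\min(\Theta,1)^2\lambda\lesssim\|\Theta\|_{L^{1,\infty}(\lambda)}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of the estimate in Theorem \ref{thm:end}]
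By homogeneity and Lemma \ref{lem:dual}, assume that $t=1$ and $\|b\|_\nu\lesssim1$. By Proposition \ref{prop:dom} and Mazur's lemma, $C_bf$ is an $L^2$ limit of functions $Zf$, where $Z=\sum_m\theta_mZ_m$ is a finite convex combination of the operators in that proposition. Passing to almost everywhere convergent subsequences and using Fatou's lemma, we see that it suffices to treat such a $Z$. For the same reason we may assume that $f$ and $f\nu$ are bounded and compactly supported.

We absorb all powers of $1+\kappa_m$ into $2^{-\delta\kappa_m}$ by rescaling the operators $\calA_m$, $\calB_m$ and the basic operators of Proposition \ref{prop:A}. Put $\overline\calA f=(\sum_m\theta_m(\calA_mf)^2)^{1/2}$, and define $\overline\calB$ likewise. By \eqref{eq:dom2},
$$
|\ave{Zf,g}|\lesssim\int\overline\calA f\,\overline\calB g\,\nu.
$$
Square summation in $m$ shows that $\overline\calA$ satisfies \eqref{eq:A2} and $\overline\calB$ satisfies \eqref{eq:A1}, without the factor $(1+\kappa)^C$. In the latter estimate each $V_i$ is now an operator as in Lemma \ref{lem:weak}.

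Let $1<p\le1+\varepsilon$. By Lemma \ref{lem:M}, the weights $W$ given by Lemma \ref{lem:ext} for $w=\nu^p\lambda$ and $w=\lambda$ satisfy $[W]_{2,i}\lesssim p'$. Arguing as for \eqref{eq:Ap}, we obtain
\begin{align*}
\|\nu\overline\calA f\|_{L^p(\lambda)}&\lesssim(p')^k\|f\nu\|_{L^p(\lambda)},\\
\|\overline\calB g\|_{L^{p'}(\lambda^{1-p'})}&\lesssim(p')^{k-1}\sum_i\|V_ig\|_{L^{p'}(\lambda^{1-p'})}.
\end{align*}
The Hahn--Banach theorem now gives functions $F^i$ with
\begin{equation}\label{eq:HB}
Zf=\sum_iV_i^tF^i,\qquad\|F^i\|_{L^p(\lambda)}\lesssim(p')^{2k-1}\|f\nu\|_{L^p(\lambda)}.
\end{equation}

We conclude with Yano's argument \cite{Ya}. Write $f$ as a finite sum $\sum_{j\ge1}f_j$, where $f_1=f1_{\{|f|\nu\le2\}}$ and $f_j=f1_{\{2^{j-1}<|f|\nu\le2^j\}}$ for $j\ge2$. Put $e_j=j^{2k-1}\int|f_j|\nu\lambda$, so that
$$
E:=\sum_je_j\lesssim\int\Phi(|f|\nu)\lambda.
$$
Apply \eqref{eq:HB} to $f_j$ with $p_j=1+\varepsilon/j$. The resulting functions satisfy $\int|F_j^i|^{p_j}\lambda\lesssim e_j$. Split $F_j^i=G_j^i+H_j^i$, where $G_j^i=F_j^i1_{\{|F_j^i|>2^{-j}\}}$. Since $2^{j(p_j-1)}\le2$,
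$$
\|G_j^i\|_{L^1(\lambda)}\lesssim e_j,\qquad\|H_j^i\|_{L^2(\lambda)}^2\lesssim2^{-j}e_j.
$$
Thus $\|\sum_jG_j^i\|_{L^1(\lambda)}\lesssim E$ and $\|\sum_jH_j^i\|_{L^2(\lambda)}^2\lesssim E$. Lemma \ref{lem:weak}, applied on slices, and Chebyshev's inequality give $\lambda(\{|Zf|>1\})\lesssim E$.
\end{proof}

\section{Lower bounds}\label{sec:lower}
In the first two parts of this section $d_i=1$ and every $T_i$ is the Hilbert transform $H$, with kernel $1/(x-y)$. For $b=\bigotimes_ib_i$ we have $C_b=\bigotimes_i[b_i,H]$.

\begin{lem}\label{lem:ex}
Let $|\gamma_i|\le1/2$ and $\nu(x)=\prod_i|x_i|^{\gamma_i}$. If the $b_i$ are bounded, even and Lipschitz, and $|b_i'(x)|\le|x|^{\gamma_i-1}$, then $\|\bigotimes_ib_i\|_\nu\lesssim1$.
\end{lem}
\begin{proof}
Consider one variable and drop the index. Let $\rho_I=\ell(I)+\operatorname{dist}(0,I)$. Then $\ave\nu_I\sim\rho_I^\gamma$ and $\ave{|b-\ave b_I|}_I\lesssim\ell(I)\rho_I^{\gamma-1}$. The latter is clear if $\operatorname{dist}(0,I)\ge\ell(I)$, and otherwise follows from $\int_0^\rho|b(x)-b(\rho)|\ud x\le\int_0^\rho t^\gamma\ud t$. Hence, in any dyadic grid,
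$$
\sum_{I\subset Q}\frac{|\ave{b,h_I}|^2}{\ave\nu_I}\lesssim\sum_{I\subset Q}\nu(I)\frac{\ell(I)^2}{\rho_I^2}\lesssim\int_Q\nu(x)\log\Big(e+\frac{\ell(Q)}{|x|}\Big)\ud x\lesssim\nu(Q).
$$
By the Carleson embedding theorem, $F\mapsto(\ave{b,h_I}\ave\nu_I^{-1/2}\ave F_I^\nu)_I$ is bounded from $L^2(\nu)$ to $\ell^2$. Apply the tensor product of these maps to $1_\Omega$. This gives $\|\bigotimes_ib_i\|_{\BMOp(\nu)}\lesssim1$, and we conclude by Lemma \ref{lem:dual}.
\end{proof}

\subsection*{Optimality of Theorem \ref{thm:main}}
Transposition replaces $(p,\mu,\lambda)$ by $(p',\lambda^{1-p'},\mu^{1-p'})$ and preserves $\nu$, so we may assume that $p\le2$. By Lemma \ref{lem:ex} it suffices to construct the example in one variable and take tensor products. As in \cite{CPP}, we use power weights:
$$
\mu=|x|^{(p-1)(1-\alpha)},\qquad\lambda=|x|^{(p-1)(1-\beta)},\qquad\nu=|x|^\gamma,\qquad\gamma=(\beta-\alpha)/p'.
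$$
If $\rho=\sup_{x\in I}|x|$, then $\ave\mu_I^{1/(p-1)}\le\rho^{1-\alpha}$ and $\ave{\mu^{1-p'}}_I\le2\rho^{\alpha-1}/\alpha$. So $[\mu]_{A_p}^{1/(p-1)}\le2/\alpha$, and similarly $[\lambda]_{A_p}^{1/(p-1)}\le2/\beta$.

For $\eta>\alpha/p'$ the function $f(y)=y^{\eta-1}1_{(0,1)}(y)$ belongs to $L^p(\mu)$. Put $f_L=f1_{(1/L,1)}$ and $b_L(x)=\int_0^{|x|}t^{\gamma-1}1_{(1/L,1)}(t)\ud t$. The kernel of $[b_L,H]$ is non-negative on $(0,\infty)^2$. Thus, for $0<x<1$,
$$
[b_L,H]f_L(x)\ge\frac1x\int_0^x(b_L(x)-b_L(y))f_L(y)\ud y.
$$
As $L\to\infty$, the right side increases to
$$
\frac1x\int_0^xt^{\gamma-1}\frac{t^\eta}\eta\ud t=\frac{\nu(x)f(x)}{\eta(\gamma+\eta)}.
$$
Since $\|\nu f\|_{L^p(\lambda)}=\|f\|_{L^p(\mu)}$, letting $\eta\downarrow\alpha/p'$ gives
$$
\sup_L\|[b_L,H]\|_{L^p(\mu)\to L^p(\lambda)}\ge\frac{(p')^2}{\alpha\beta}\ge\frac{(pp')^2}{4\alpha\beta}.
$$

\subsection*{Optimality of Theorem \ref{thm:end}}
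Let $\mu=\lambda=1$, let $t$ be large, and take $b_i(x)=\min(\log^+|x|,2\log t)$ and $f=1_{(0,1)^k}$. Then $\|b\|_{\BMOp}\lesssim1$, and $C_bf(x)\ge\prod_ix_i^{-1}\log x_i$ on $(1,t^2)^k$. Hence $C_bf>1/t$ on the set where
$$
t^{\frac1{2k}}<x_i<t^{\frac1k}\quad(i<k),\qquad t^{\frac1{2k}}<x_k<\frac{t(\log t)^k}{(2k)^kx_1\cdots x_{k-1}}.
$$
This set has measure $\gtrsim t(\log t)^{2k-1}$. Any Young function $\Phi$ for which the theorem holds must therefore satisfy $\Phi(Ct)\gtrsim t(\log t)^{2k-1}$.

\subsection*{The converse of \eqref{eq:rect}}
We use Hyt\"onen's approximate weak factorisation \cite{Hy3}. Let $T$ be a CZO in $\R^n$ with a non-degenerate kernel, and put $\Pi(f,g)=gTf-fT^tg$. Let $I$ be a cube and $\Lambda$ a large constant. Non-degeneracy and the kernel estimates give a translate $\tilde I$ of $I$, at distance $\sim\Lambda\ell(I)$, such that $K_T=c(1+O(\epsilon))$ on $\tilde I\times I$. Here $c$ is a constant with $|c|\sim\Lambda^{-n}|I|^{-1}$, and $\epsilon\to0$ as $\Lambda\to\infty$.

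Let $h$ be bounded, supported in $I$ and of integral zero. With $g=1_{\tilde I}$ and $f=-h/T^tg$ we have $h=\Pi(f,g)+\tilde h$, where
$$
\tilde h(x)=1_{\tilde I}(x)\int_I\frac{K_T(x,y)}{T^t1_{\tilde I}(y)}h(y)\ud y.
$$
The quotient is $|I|^{-1}(1+O(\epsilon))$, so $\|\tilde h\|_\infty\le\|h\|_\infty/2$ for a fixed large $\Lambda$. Also $\int\tilde h=0$ and $\|f\|_\infty\lesssim\|h\|_\infty$. The symmetric step, with $f=1_I$, takes the error from $\tilde I$ back to $I$. Iteration gives the uniformly convergent expansion
$$
|I|^{1/2}h_I=\sum_j\Pi(f_j,g_j),\qquad\sum_j\|f_j\|_\infty\|g_j\|_\infty\lesssim1,
$$
with $f_j$ supported in $I$ and $g_j$ in $\tilde I$.

Take the tensor product of these expansions over the sides of $R$, and pair with $b$ as in \eqref{eq:Pi}. With $\tilde R=\prod_i\tilde I_i$ we get
$$
|R|^{1/2}|\ave{b,h_R}|\lesssim\|C_b\|_{L^p(\mu)\to L^q(\lambda)}\,\mu(R)^{1/p}\,\lambda^{1-q'}(\tilde R)^{1/q'}.
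$$
By the doubling property of $\lambda^{1-q'}$ we may replace $\tilde R$ by $R$. This completes the proof of Theorem \ref{thm:off}.

\end{document}
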